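# Optimal Filling of Wide Gaps in Chaotic Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gap in a time series can be filled by splicing together pieces of the surviving record, but the existing procedure is a search that may fail. We replace it by an exact minimization and determine how good the result is. For rapidly mixing series, deterministic or stochastic, we find the critical gap width above which $k$ jumps of a given size suffice. We then show that the optimal filling of a wide gap costs, asymptotically, only the two unavoidable mismatches at its ends. The hypotheses of both theorems are verified for the Lorenz equations.

**When an instrument stays silent for longer than a chaotic signal can be predicted, the lost values cannot in practice be recovered. One may still ask for a substitute that follows the observed dynamics and meets the record on both sides. Paparella [1] proposed to assemble it from pieces of the record. He also suggested that wide gaps are easier to fill than moderate ones, and that mixing matters more than determinism.**

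**We prove both suggestions for rapidly mixing series. With $N$ valid data and a gap of $l$ steps, where $N^{1-1/k}\ll l\le N/4$, the smallest jumps that let $k$ splices join any two pieces have size about $(lN^{1-1/k})^{-1/D_2}$. Here $D_2$ is the correlation dimension. For narrower gaps the densest parts of the attractor may be out of reach, and a recursion gives the threshold.**

**The splices inside a wide gap can therefore be made negligible compared with the distances from its two ends to their closest neighbors in the record. The best filling attains this lower bound asymptotically, and it can be computed exactly.**

## I. Introduction

Let $x_t=(s_t,s_{t+\tau},\dots,s_{t+(m-1)\tau})$ be the delay vectors [2] of a bounded stationary signal, and let $\mu$ be their distribution in $\mathbb R^m$. The indices of the valid vectors form a non-random set $I$ of $N$ integers. It consists of two stretches, one ending at $0$ and the other beginning at $l\ge2$. A *filling* is a sequence $y_0,\dots,y_l$ with $y_0=x_0$ and $y_l=x_l$.

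We call times *$w$-separated* if their mutual distances are at least $w$, and write $\|\varphi\|=\sup|\varphi|+\operatorname{Lip}\varphi$. Our standing assumption is rapid mixing of all orders: for all $n$ and $A$,

$$\Big|\mathbb E\prod_{a=1}^n\varphi_a(x_{t_a})-\prod_{a=1}^n\int\varphi_a\,d\mu\Big|\le K_{n,A}\,w^{-A}\prod_{a=1}^n\|\varphi_a\| \tag{M}$$

whenever the $t_a$ are $w$-separated. This holds for Lipschitz observations of mixing nonuniformly hyperbolic maps whose Young towers have superpolynomial tails [3]. By the usual covariance inequality, it also holds for stochastic series whose strong mixing coefficients decay faster than any power.

Gap filling by shooting [4] is limited by the predictability time. Paparella [1] removed this limit by growing forward and backward branches of observed orbits until two of them meet. As he points out, they need not meet, and no bound on the quality of the result is given. Related splicing ideas appear in targeting [5] and in reconstruction from short trajectories [6]. Later methods use singular spectrum analysis [7] or analog data assimilation [8], and Ref. [9] proves an embedding theorem with missing coordinates. To our knowledge, none of these works gives a rate of convergence for the filling of wide gaps.

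The closest rigorous results concern a single encounter between two orbits. Orbits of length $n$ come within $n^{-2/D_2+o(1)}$ of each other [10], while their closest synchronous approach is of order $n^{-1/D_2}$ [11,12]. A filling needs a chain of encounters, all taken from one record, whose durations add up to exactly $l$.

Section II solves the minimization problem. Section III finds the threshold for such chains, and Section IV deduces the cost of the optimal filling. Section V treats the Lorenz equations, and Section VI states the limits of the results.

## II. An exact variational method

Let $T=\{c:\ c,c+1\in I\}$ label the observed transitions. A *stitching* of length $l$ is a sequence $c_0,\dots,c_{l-1}$ in $T$. It *joins* $i=c_0$ to $j=c_{l-1}+1$, and it defines the filling $y_t=x_{c_t}$ for $0<t<l$. Its cost is

$$E(c)=|x_0-x_{c_0}|^2+\sum_{t=1}^{l-1}|x_{c_{t-1}+1}-x_{c_t}|^2+|x_{c_{l-1}+1}-x_l|^2 .$$

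There is a *jump* at time $t$ if $p=c_{t-1}+1$ differs from $p'=c_t$. We call $p,p'$ its *cuts* and $|x_p-x_{p'}|$ its *size*. The minimal cost $E_{\min}$ is at least

$$E_0=\min_{c\in T}|x_0-x_c|^2+\min_{c\in T}|x_l-x_{c+1}|^2 .$$

The following algorithm is the Viterbi recursion [13], with a test that certifies the answer.

1. Compute $E_0$ and choose a radius $\varepsilon>0$.
2. List the pairs $c',c\in T$ with $c\ne c'+1$ and $|x_{c'+1}-x_c|\le\varepsilon$. Let $P$ be their number.
3. Set $V_0(c)=|x_0-x_c|^2$. For $0<t<l$, let $V_t(c)$ be the least of $V_{t-1}(c-1)$ and the values $V_{t-1}(c')+|x_{c'+1}-x_c|^2$ over listed pairs. Outside $T$, put $V=\infty$.
4. Minimize $V_{l-1}(c)+|x_{c+1}-x_l|^2$ and trace back the choices.
5. Stop if the minimum is at most $E_0+\varepsilon^2$. Otherwise double $\varepsilon$ and return to step 2.

**Proposition 1.** *The algorithm stops at the first radius with $\varepsilon^2\ge E_{\min}-E_0$ and returns a global minimizer of $E$. Steps 3 and 4 take $O(N+l+lP)$ operations.*

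*Proof.* By induction on $t$, step 4 minimizes $E$ over the stitchings whose jumps are at most $\varepsilon$. If the test is passed, then $\varepsilon^2\ge E_{\min}-E_0$. Conversely, under this inequality a global minimizer has no jump larger than $\varepsilon$, so step 4 finds $E_{\min}$ and the test is passed. If $V_t(c)$ is stored under the *offset* $c-t$, a time step alters only the entries affected by listed pairs or by the ends of the stretches. ∎

To compare with arbitrary fillings, suppose for the moment that $x_{t+1}=f(x_t)$, where $f$ is $\Lambda$-Lipschitz on $\mathbb R^m$. Let $\mathcal F$ be the class of $(\Lambda+1)$-Lipschitz maps $F$ with $F(x_c)=x_{c+1}$ for all $c\in T$. The discrete-time form of the functional of Ref. [1] is

$$J_F(y)=\sum_{t=0}^{l-1}|y_{t+1}-F(y_t)|^2 .$$

**Proposition 2.** *The filling defined by a stitching satisfies $J_F\le[1+(\Lambda+1)^2]E(c)$ for every $F\in\mathcal F$. Every filling, however constructed, satisfies $\sup_{F\in\mathcal F}J_F\ge E_0/(1+\Lambda^2)$.*

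*Proof.* For a stitching, the terms of $J_F$ with $t\ge1$ are terms of $E$. Also $|y_1-F(x_0)|\le|x_{c_1}-x_{c_0+1}|+(\Lambda+1)|x_{c_0}-x_0|$. The Cauchy–Schwarz inequality gives the first claim.

Let $X=\{x_c:c\in T\}$ and let $v$ be a unit vector. The maps $F_\pm=f\pm\operatorname{dist}(\cdot,X)v$ belong to $\mathcal F$, and

$$\tfrac12(J_{F_+}+J_{F_-})=J_f+\sum_{t=0}^{l-1}\operatorname{dist}(y_t,X)^2 .$$

Keep the first and last terms of the sum and the last term of $J_f$. Since $\operatorname{dist}(x_l,fX)\le|x_l-f(y_{l-1})|+\Lambda\operatorname{dist}(y_{l-1},X)$, Cauchy–Schwarz gives the second claim. ∎

So if $E_{\min}/E_0\to1$, no method improves the worst-case value of $J_F$ by more than a constant factor. Determinism is not used again until Section V.

## III. A critical gap width

Fix $\Gamma>0$ and a scale $N^{-\Gamma}\le\varepsilon\le1$. We use the soft boxes

$$g_z(x)=\prod_{a=1}^m\max\{0,\,1-|x^a/\varepsilon-z^a|\},\qquad \mu_z=\int g_z\,d\mu,\qquad z\in\mathbb Z^m .$$

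They sum to $1$, and $O(\varepsilon^{-m})$ of them meet the range of the data. Let $z(x)$ be a lattice point nearest to $x/\varepsilon$. Then

$$\begin{aligned}g_z(x)g_z(y)>0&\ \Rightarrow\ |x-y|\le2\sqrt m\,\varepsilon,\\ |x-y|\le\varepsilon/4&\ \Rightarrow\ g_{z(x)}(x)\ge2^{-m},\quad g_{z(x)}(y)\ge4^{-m}.\end{aligned}\tag{1}$$

Put $C_2=\sum_z\mu_z^2$ and $S(u)=\sum_{\mu_z\ge u}\mu_z$. Define the *trimmed correlation sum*

$$C(M)=\max\{uS(u):\ u>0,\ MS(u)\ge1\},$$

with $C(M)=0$ for $M<1$. It is nondecreasing and at most $C_2$. It disregards dense regions that are too rare to be visited by $M$ sample points. A similar effect occurs when two random sequences of unequal lengths are matched [14].

For $h\ge1$ define

$$B_0=1,\qquad B_{r+1}=NhB_r\,C(hB_r),\qquad l_k=\inf\{h\ge1:\ B_{\lceil k/2\rceil}B_{\lfloor k/2\rfloor}\ge N\}.\tag{2}$$

Each $B_r$ is nondecreasing in $h$. It may be read as the number of branches with $r$ jumps in a gap of width $h$. The last condition says that there are enough forward and backward branches for two of them to share an offset.

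In this section the length $l$ need not be the distance between the two stretches. The sign $\lesssim$ hides constants independent of $N,I,l,\varepsilon$, and $N$ is large.

**Theorem 1.** *Assume (M). Fix $k\ge2$, $0<\eta<1/k$ and $0<\theta\le\eta/8$. Let $l\le N/4$, $w=\lceil N^\theta\rceil$ and $\lambda=\lceil lN^{-\eta/4}\rceil$. Let $A$ be arbitrary.*

*(i) Suppose $l\ge N^\eta l_k$. With probability $1-O(N^{-A})$, every pair $i,j$ with $i,\dots,i+\lambda\in I$ and $j-\lambda,\dots,j\in I$ is joined by a stitching of length $l$ that has $k$ jumps of size at most $2\sqrt m\,\varepsilon$ and $w$-separated cuts.*

*(ii) Suppose $l\le N^{-\eta}l_k$. For any given pair, the probability of such a stitching with jumps of size at most $\varepsilon/4$ is $O(N^{-\eta/2})$.*

*(iii) Suppose $lC_2+\max_z\mu_z\le N^{-1+1/k-\eta}$. With probability $1-O(N^{-A})$, every $i$ is joined to at most $N^{1-\eta}$ indices by stitchings of length $l$ with at most $k$ jumps of size at most $\varepsilon/4$. No separation of the cuts is required here.*

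No regularity of $\mu$ is assumed. The separation $w$ plays the role of Theiler's window [15]. The proof adapts the moment method for subgraphs of random graphs [16].

We use (M) through the following *replacement rule*. Consider a linear combination of products of boundedly many factors $g_z(x_t)$. Suppose that the absolute values of the coefficients sum to at most a fixed power of $N$, and that the distinct times in each product are $w$-separated. Since $\|g_z\|\lesssim N^\Gamma$, its expectation differs by $O(N^{-A})$, for every $A$, from its value for independent $x_t$.

A stitching from $i$ to $j$ with $k$ jumps is described by its cuts $p_1,p_1',\dots,p_k,p_k'$. Its $k+1$ pieces have durations

$$d_0=p_1-i,\qquad d_r=p_{r+1}-p_r'\quad(0<r<k),\qquad d_k=j-p_k',$$

which sum to $l$. We write $\nu(r)=\min(r-1,k-r)$.

### Proof of (i)

*Choice of boxes.* Take $h=2N^{-\eta}l>l_k$. If $B_1\le1$, monotonicity of $C$ would give $B_r\le1$ for all $r$, contradicting (2). So $B_1>1$, and by induction all the ratios $B_{r+1}/B_r$ exceed $1$.

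For $r=1,\dots,k$ let $u_r$ attain the maximum in $C(hB_{\nu(r)})$. Put $S_r=S(u_r)$ and $G_r=Nhu_rS_r=B_{\nu(r)+1}/B_{\nu(r)}$. The first $\nu(r)$ of the $G_q$ have product $B_{\nu(r)}$, and so do the last $\nu(r)$. Therefore

$$G_r\ge1,\qquad\prod_{q=1}^kG_q\ge N,\qquad hS_r\prod_{q<r}G_q\ge1,\qquad hS_r\prod_{q>r}G_q\ge1.\tag{3}$$

Define the symmetric kernels

$$H_r(x,y)=\frac1{S_r}\sum_{\mu_z\ge u_r}\frac{g_z(x)g_z(y)}{\mu_z}.$$

They satisfy

$$\iint H_r\,d\mu\,d\mu=1,\qquad\int H_r(x,y)\,d\mu(y)\le\frac1{S_r},\qquad H_r\le\frac1{u_rS_r}\le Nh.\tag{4}$$

*Choice of cuts.* Fix $i,j$ and an integer $R$, and let $L=(2kR)^2w+1$. Choose $R$ solutions of

$$\sum_r(p_r'-p_r)\equiv j-i-l\pmod L$$

whose $2kR$ entries are $w$-separated modulo $L$. They exist because, for independent uniform solutions, the difference of any two entries is uniform (here we use $k\ge2$). Separation therefore fails with probability at most $(2kR)^2w/L<1$.

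Each solution fixes the durations modulo $L$, and we associate with it a random stitching. Let $n=\lceil N^{\eta/2}h\rceil$ and $n'=\lfloor N/(5L)\rfloor$.

- For $r\ne1$, take $\bar d_r\in((n+1)L,(n+2)L]$ in the prescribed class. Put $\bar d_1=l-\sum_{r\ne1}\bar d_r$.
- Set $d_r=\bar d_r+Le_r$, where $e$ is uniform among the integer vectors in $[-n,n]^{k+1}$ with zero sum.
- Independently, draw each of $p'_1,\dots,p'_{k-1}$ uniformly among the first $n'$ members of its class in the longer stretch.

Since $nL\lesssim lN^{-3\eta/8}$, all durations are positive and $d_0,d_k\le\lambda$. The inner pieces lie in $I$ because $N/5+l<N/2$. Moreover $n\le n'\le N$ and

$$G'_r:=nn'u_rS_r\ge N^{\eta/4}G_r.\tag{5}$$

Let $Y$ be the average of $\prod_rH_r(x_{p_r},x_{p'_r})$ over this random stitching. By (1), $Y>0$ implies that the required stitching exists.

*Variance.* Suppose first that the $x_t$ are independent. Then $\mathbb EY=1$. To bound $\mathbb EY^2$, draw two stitchings independently. Cuts in different positions have different residues and cannot coincide. Let $U$ be the set of positions at which the two draws agree.

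By (4), the expectation over the data is at most a product of weights. Jump $r$ has weight $1$, $1/S_r$ or $1/(u_rS_r)$ when none, one or both of its cuts lie in $U$. The case $U=\emptyset$ contributes at most $1$ to $\mathbb EY^2$.

Any $q\le k$ coordinates of $e$ take prescribed values with probability $\lesssim n^{-q}$. Hence the probability of agreement on a proper subset $U$ is, up to a constant, at most the product of

- $1/n$ for each end piece whose cut lies in $U$;
- $1/n'$ for each inner piece with exactly one cut in $U$;
- $1/(nn')$ for each inner piece with both cuts in $U$.

If $U$ contains all positions, one factor $1/n$ is lost. That case contributes $\lesssim n'/\prod_rG'_r\le N^{-\eta/4}$, by (3) and (5).

For any other $U$, the product of probability bound and weights factorizes over the maximal runs of consecutive positions in the order $p_1,p'_1,\dots,p_k,p'_k$. The runs are of four kinds.

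- A run from $p_1$ to $p'_r$ contributes $1/\prod_{q\le r}G'_q$.
- A run from $p_1$ to $p_r$ contributes $1/(nS_r\prod_{q<r}G'_q)$.
- A run ending at $p'_k$ contributes the mirror image of one of these expressions.
- A run containing neither $p_1$ nor $p'_k$ contributes at most $(G'_r)^{-1/2}$ for each of its cuts, where $r$ labels the jump of that cut. This follows from $1/n'\le(nn')^{-1/2}$ and, since $u_r\le S_r$, from $1/S_r\le(u_rS_r)^{-1/2}$.

By (3) and (5), every run contributes at most $N^{-\eta/8}$. Thus $\operatorname{Var}Y\lesssim N^{-\eta/8}$.

The $R$ solutions give variables $Y_1,\dots,Y_R$ that involve disjoint sets of times, whose union is $w$-separated. For the actual series, the replacement rule gives

$$\mathbb P(Y_1=\dots=Y_R=0)\le\mathbb E\prod_{a=1}^R(Y_a-1)^2\lesssim N^{-R\eta/8}.$$

Take $R$ large and sum over the at most $N^2$ pairs. ∎

### Proof of (ii)

Take $h=N^\eta l/2<l_k$. By (1), outside an event of probability $O(1/N)$, we have $\mu_{z(x_p)}\ge\varepsilon^mN^{-2}$ for every $p\in I$. Assign to jump $r$ the dyadic number $u_r$ with $u_r\le\mu_{z(x_{p_r})}<2u_r$. There are $O(\log^kN)$ possible sequences $(u_r)$. Fix one, and put $S_r=S(u_r)$.

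By (1), the indicator that jump $r$ has this type and size at most $\varepsilon/4$ is bounded by

$$8^m\sum_{u_r\le\mu_z<2u_r}g_z(x_{p_r})g_z(x_{p'_r}).$$

For independent data this has mean $\lesssim u_rS_r$. The indicator is also bounded by $4^m\sum g_z$, summed over the same boxes and evaluated at either cut alone. This has mean $\lesssim S_r$. The replacement rule applies to products of these bounds.

Suppose that $hB_{\nu(r)}S_r\ge1$ for all $r$. Then $Nhu_rS_r\le B_{\nu(r)+1}/B_{\nu(r)}$. There are at most $l^kN^{k-1}$ choices of cuts, so the expected number of stitchings is

$$\lesssim(l/h)^k\,B_{\lceil k/2\rceil}B_{\lfloor k/2\rfloor}/N+N^{-A}\lesssim N^{-\eta}.$$

Otherwise choose $r$ with $hB_{\nu(r)}S_r<1$ and $\nu(r)$ minimal. By symmetry we may suppose that $\nu(r)=r-1$. We count only the initial portions $p_1,p'_1,\dots,p_r$. Up to a constant factor and an error $O(N^{-A})$, their expected number is at most

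$$l^rN^{r-1}S_r\prod_{q<r}u_qS_q\le lS_rB_{r-1}<l/h=2N^{-\eta}.$$

Markov's inequality and a sum over the types complete the proof. ∎

### Proof of (iii)

Put $\Omega=N^{1/k-\eta}\ge1$ and fix $R$. For a given box, consider the indices $p$ with $g_z(x_p)\ge4^{-m}$. The expected number of $w$-separated $R$-tuples of them is $\lesssim(N\mu_z)^R+1\lesssim\Omega^R$. If there are at least $4Rw\Omega$ such indices, successive selection produces at least $(w\Omega)^R$ tuples. This event therefore has probability $\lesssim w^{-R}$.

Suppose that it occurs for no box. Call an ordered pair $(p,p')$ *close* if $|x_p-x_{p'}|\le\varepsilon/4$. By (1), each index belongs to at most $8Rw\Omega$ close pairs.

Fix a window $I\cap[o,o+l]$, and consider the close pairs with $p$ in the window and $|p-p'|\ge w$. The expected number of $R$-tuples of them with all $2R$ indices $w$-separated is $\lesssim(lNC_2)^R+1\lesssim\Omega^R$. Selecting one pair excludes at most $32Rw^2\Omega$ pairs. So the presence of $64R^2w^2\Omega$ pairs would produce at least $(w^2\Omega)^R$ tuples, an event of probability $\lesssim w^{-2R}$. There are polynomially many boxes and windows. For large $R$ we can thus discard all these events at a cost $O(N^{-A})$.

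Between jumps the offset $o=c_t-t$ is constant. A jump changes it by $p'-p$, where $(p,p')$ is close and $p\in[o,o+l]$. Each jump therefore has $\lesssim w^2\Omega$ outcomes, including those with $|p-p'|<w$. The final offset determines $j$. The number of reachable indices is then $\lesssim(w^2\Omega)^k\lesssim N^{1-3k\eta/4}=o(N^{1-\eta})$. ∎

### The size of the jumps

For every $u>0$ with $S(u)>0$,

$$\frac1{N^{1-1/k}C_2}\le l_k\le\frac1{S(u)\min\{1,N^{1-1/k}u\}}.\tag{6}$$

The first inequality follows from $B_{r+1}\le NhC_2B_r$. If $h$ equals the right side, then $hS(u)\ge1$ and $NhuS(u)\ge N^{1/k}$. Induction gives $B_r\ge N^{r/k}$, which proves the second.

Write $\mu(x,\rho)$ for the mass of the closed ball of radius $\rho$ about $x$. The measure has pointwise dimension $D_1$ if $\mu(x,\rho)=\rho^{D_1+o(1)}$ almost everywhere. It has correlation dimension $D_2$ if $C_2=\varepsilon^{D_2+o(1)}$.

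Consider the indices at distance at least $l/2$ from the ends of their stretch. Let $\varepsilon_k$ be the least jump size that allows every pair of them to be joined, in $l$ steps, with at most $k$ jumps.

**Corollary.** *Assume (M). Let $k\ge2$ and $l=N^{\beta+o(1)}\le N/4$, with $\beta>0$. The following hold almost surely.*

*(a) If $D_2>0$ exists, and either $\beta>1-1/k$ or $\max_z\mu_z=\varepsilon^{D_2+o(1)}$, then*

$$\varepsilon_k=(lN^{1-1/k})^{-1/D_2+o(1)}.$$

*(b) If $D_1>0$ exists, then $\varepsilon_k\le(lN^{1-1/k})^{-1/D_1+o(1)}$.*

*Proof.* (a) Take $\varepsilon=N^{\pm\delta}(lN^{1-1/k})^{-1/D_2}$ with $\delta$ small. Since $\max\mu_z\le C_2^{1/2}$, either hypothesis gives $\max\mu_z\le N^{-1+1/k-2\eta}$ for small $\eta$. With the minus sign, part (iii) gives the lower bound.

For the plus sign, note that boxes with $\mu_z<C_2/2$ contribute at most half of $C_2$. The others fall into $O(\log N)$ dyadic classes. Hence $uS(u)\gtrsim C_2/\log N$ for some $u\le\max\mu_z$. Now (6) gives $l_k\le lN^{-\delta D_2+o(1)}$, and part (i) applies.

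(b) By (1),

$$\begin{gathered}4^{-m}\mu(x,\varepsilon/4)\le\mu_{z(x)}\le\mu(x,2\sqrt m\,\varepsilon),\\ \mu\{x:\mu_{z(x)}\ge u\}\le2^mS(u).\end{gathered}\tag{7}$$

Take $\varepsilon=N^\delta(lN^{1-1/k})^{-1/D_1}$ and $u=N^{\delta D_1/2}/(lN^{1-1/k})$. Then $S(u)\gtrsim1$, so (6) gives $l_k\lesssim\max\{1,lN^{-\delta D_1/2}\}$, and part (i) applies. In both cases the Borel–Cantelli lemma concludes. ∎

The recursion (2) cannot in general be replaced by either dimension. Let $m=1$ and $s_t=\omega_t^3$, where $\omega_t$ is the stationary doubling map with Lebesgue measure. Its transfer operator halves Lipschitz constants, which gives (M). Here $\mu_z\asymp\varepsilon^{1/3}(1+z)^{-2/3}$, so $C(M)\asymp\varepsilon M$ for $1\le M\le\varepsilon^{-1/3}$. At $\varepsilon=1/N$ we find $B_1\asymp h^2$ in this range, and hence $l_2\asymp N^{1/4}$. The dimensions $D_2=2/3$ and $D_1=1$ would predict $N^{1/6}$ and $N^{1/2}$.

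## IV. The cost of the optimal filling

We now exclude degenerate signals. Assume that, for some $D_->0$,

$$\mathbb P(x_t=x_0)=0\quad(t\ne0),\qquad\liminf_{\rho\to0}\frac{\log\mu(x,\rho)}{\log\rho}>D_-\quad\text{for $\mu$-a.e. }x.\tag{N}$$

**Theorem 2.** *Assume (M) and (N), and fix $0<\beta<1$.*

*(a) If $N^\beta\le l\le N$, then $E_{\min}/E_0\to1$ in probability. For $l\le N/4$, the same limit is achieved with any fixed number $k>1/\beta$ of jumps.*

*(b) If $D_1$ exists, then for all $l\ge N^\beta$, in probability,*

$$E_0=N^{-2/D_1+o(1)},\qquad E_{\min}-E_0\le N^{o(1)}\Big(1+\frac lN\Big)\big(N\min\{l,N\}\big)^{-2/D_1}.$$

*In particular, $E_{\min}/E_0\to1$ for widths up to $N^{1+2/D_1-\beta}$.*

We need an estimate for closest neighbors. It is a variant of the logarithm laws for recurrence and hitting times [17,18]. Put

$$\rho(a)=\inf\{\rho:\mu(x_0,\rho)\ge N^{-a}\},\qquad\Delta(Q)=\min_{t\in Q}|x_t-x_0|,$$

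where $Q\subset\mathbb Z\setminus\{0\}$ is a finite non-random set that may depend on $N$.

**Lemma.** *Let $0<a<b$. Then $\rho(b)/\rho(a)\to0$ almost surely. If $|Q|\ge N^b$, then $\Delta(Q)/\rho(a)\to0$ in probability. If $|Q|\le N^a$, then $\rho(b)/\Delta(Q)\to0$ in probability.*

*Proof.* The upper pointwise dimension is at most $m$ almost everywhere. Together with (N), this gives

$$N^{-a/D_-}\le\rho(a)\le N^{-a/(m+1)}\tag{8}$$

for large $N$, almost surely. Every probability measure on $\mathbb R^m$ satisfies $\mu(x,2\rho)\le\rho^{-o(1)}\mu(x,\rho)$ almost everywhere [19]. So $\mu(x_0,K\rho(b))\le N^{-b+o(1)}<N^{-a}$ for any fixed $K$, which proves the first claim. By inserting an intermediate exponent, it now suffices to show that the other two ratios are bounded with probability tending to one. By (8), only $O(\log N)$ dyadic scales $\varepsilon$ are relevant.

Suppose $|Q|\ge N^b$. Take $w=\lceil N^{(b-a)/2}\rceil$ and $Q'\subset Q$ of size $n\asymp N^b/w$, with $Q'\cup\{0\}$ $w$-separated. For $u=4^{-m}N^{-a}$, the replacement rule gives

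$$\begin{aligned}&\mathbb P\big(\mu_{z(x_0)}\ge u,\ \Delta(Q)>2\sqrt m\,\varepsilon\big)\\&\qquad\le2^m\sum_{\mu_z\ge u}\mathbb E\Big[g_z(x_0)\Big(1-\sum_{t\in Q'}\frac{g_z(x_t)}{n\mu_z}\Big)^2\Big]\lesssim N^{-(b-a)/2}.\end{aligned}$$

Sum over the scales, and apply (7) at the one with $4\rho(a)\le\varepsilon<8\rho(a)$. This proves the second claim.

Suppose $|Q|\le N^a$. By (1) and (M),

$$\mathbb P\big(\mu_{z(x_0)}\le u,\ |x_t-x_0|\le\varepsilon/4\big)\lesssim u+\varepsilon^{-m-2}|t|^{-A}.\tag{9}$$

With $\varepsilon=|t|^{-2/D_-}$ and $u=t^{-2}$ this is summable in $t$. The Borel–Cantelli lemma, (7) and (N) give $\inf_{t\ne0}|t|^{2/D_-}|x_t-x_0|>0$ almost surely. By (8), for small $\kappa>0$ all times $0<|t|\le N^\kappa$ therefore give distances larger than $\rho(b)$.

Over the remaining times of $Q$ and the scales, (9) with $u=N^{-b}$ sums to $O(N^{a-b}\log N)$. Apply (7) at the scale with $2\sqrt m\,\varepsilon<\rho(b)\le4\sqrt m\,\varepsilon$. This proves the third claim. ∎

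*Proof of Theorem 2.* Let $i\in T$ and $j\in T+1$ be the closest neighbors of $x_0$ and $x_l$ that realize $E_0$. A stitching joining them costs $E_0$ plus its squared jumps.

For any fixed $\eta$, at most $N^{1-\eta/4}$ indices of $T$ lack the room required in Theorem 1(i). By the Lemma, with probability tending to one they are all farther from $x_0$ than $\rho(1-\eta/8)$, while $x_i$ is nearer. So $i$ has the required room. By stationarity the same argument applies to $j$.

If $l>N/4$, split $l$ into $O(l/N)$ lengths between $N/10$ and $N/4$. Concatenate stitchings of these lengths at the midpoint of the longer stretch, which adds no jumps. By a union bound, Theorem 1(i) holds for all these lengths at once.

(a) Choose $k>1/\beta$, and $\eta<1/k$ with $1/k+2\eta<\beta$. Put $u=N^{-1-\eta}$ and $\Gamma=3/D_-$. Let $\varepsilon$ be the smallest dyadic scale in $[N^{-\Gamma},1]$ at which $S(u)\ge1/\log N$. The scale $1$ qualifies for large $N$. By (6), $l_k\le N^{1/k+\eta}\log N$. Theorem 1(i) thus gives $E_{\min}-E_0\lesssim\varepsilon^2$.

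If $\varepsilon<2N^{-\Gamma}$, then $\varepsilon\le\rho(1+\eta/2)$ by (8). Otherwise $S(u)<1/\log N$ at scale $\varepsilon/2$. Then (7) gives $\mu(x_0,\varepsilon/8)<4^mu$ with probability tending to one, and hence $\varepsilon\le8\rho(1+\eta/2)$. In both cases the Lemma gives $\varepsilon/\Delta(T)\to0$. Since $\Delta(T)^2\le E_0$, part (a) follows.

(b) Now $\rho(a)=N^{-a/D_1+o(1)}$, and the Lemma gives the order of $E_0$. Use the scale from the proof of Corollary (b), with $\min\{l,N\}$ in place of $l$. We obtain $O(1+l/N)$ jumps of size $\lesssim N^\delta(N^{1-1/k}\min\{l,N\})^{-1/D_1}$. Since $k$ and $\delta$ are arbitrary, the bound follows. ∎

## V. An example

The test case of Ref. [1] is the Lorenz flow $\Phi_t$ with parameters $(10,28,8/3)$ and its physical measure, observed through the first coordinate $s$.

**Proposition 3.** *For every sampling interval, delay and dimension $m$, this series satisfies (M) and (N).*

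We use the following results of Araújo and Melbourne [20].

- The flow is a measure-preserving factor of a suspension with points $(y,z,u)$, where $y\in[0,1]$ and $0\le u<\varrho(y)$. The factor map is $\Phi_u\iota(y,z)$. Here $\iota$ is a $C^1$ chart of a cross-section whose curves of constant $y$ are contracted exponentially by the flow.
- Forgetting $z$ gives a semiflow $\Psi_t$ over an expanding map $\chi$ with full branches and bounded invariant density. The roof satisfies $|\varrho'|\lesssim|\chi'|$. The columns (the regions above single branches) higher than $b$ have total measure $O(e^{-cb})$.
- Their Theorem 2.1 gives, in particular, for bounded $W$ and smooth $V$ compactly supported inside the columns,

$$|\operatorname{Cov}(V,W\circ\Psi_t)|\lesssim e^{-ct}\|V\|_{C^3}\sup|W|.\tag{10}$$

*Proof.* For (M) we use the standard approximation along stable curves. The delay map is Lipschitz, so it suffices to consider observables $\psi_1,\dots,\psi_n$ of the flow with $\|\psi_a\|\le1$, at times $t_1<\dots<t_n$. Put $t=t_2-t_1$ and $b=\delta t$, with $\delta$ small. By invariance we may take $t_1=b$. Fix $z_0$ and set

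$$V(y,u)=\psi_1\big(\Phi_{b+u}\iota(y,z_0)\big),\qquad W(y,u)=\prod_{a\ge2}\psi_a\big(\Phi_{t_a-t+u}\iota(y,z_0)\big).$$

Since $t_a-t\ge b$ for $a\ge2$, contraction gives

$$\psi_1\circ\Phi_{t_1}=V+O(e^{-cb}),\qquad\prod_{a\ge2}\psi_a\circ\Phi_{t_a}=W\circ\Psi_t+O(e^{-cb}).$$

Derivatives of the flow grow at most exponentially in time. On columns of height at most $b$, therefore, $|\chi'|$, $|\varrho'|$ and $\operatorname{Lip}V$ are $O(e^{Kb})$. The branches are full, so there are $O(e^{Kb})$ such columns.

Discard the other columns. Cut $V$ off within distance $e^{-K'b}$ of the boundaries of the remaining ones, and mollify at half that scale. For large fixed $K'$, this changes $V$ by $O(e^{-cb})$ in $L^1$ and gives it a $C^3$ norm $O(e^{K''b})$. By (10), the covariance of the first factor with the product of the others is $O(e^{-cb}+e^{K''b-ct})$. For small $\delta$ this decays exponentially in $t$. Induction on $n$ gives (M).

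We turn to (N). Along almost every orbit $s$ is analytic and non-constant, so it spends zero time in any Lebesgue-null set. By invariance, the law of $s$ is absolutely continuous. Hence $\mu(x,\rho)=O(\rho)$ at almost every $x$, and we may take $D_-=1/2$. If $\mathbb P(s_t=s_0)>0$ for some $t\ne0$, ergodicity and analyticity would make $s$ periodic, with a common period, along almost every orbit. This contradicts the decay of its correlations. ∎

Theorem 1 and Theorem 2(a) thus hold for the Lorenz series with no further assumption.

## VI. Discussion and conclusions

The search of Ref. [1] has been replaced by a procedure that always returns the best stitching. For wide gaps its cost is asymptotic to the lower bound $E_0$, which depends only on the distances from the two end points to the record. When the reconstructed dynamics is Lipschitz, the filling is optimal up to a constant among all methods, in the worst-case sense of Proposition 2. It can also serve as the initial guess for the smoothing stage of Ref. [1].

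Under the hypotheses of Corollary (a), the advantage of a wide gap is explicit: at fixed $N$ and $k$, the jumps shrink like $l^{-1/D_2}$. A single splice between two given branches gains nothing from a longer record. Two splices gain a factor $N^{-1/(2D_2)}$, and further splices bring this factor toward $N^{-1/D_2}$. Theorems 1 and 2 do not use determinism, so they cover stochastic series as well.

The results have limits. They are asymptotic, and the rates do not cover gaps narrower than every power of $N$. Outside the range of Theorem 1(iii), sharpness of the threshold is proved only for separated cuts. The lower bound of Proposition 2 uses only the observed one-step transitions and a Lipschitz constant, so a method that knows more about the system may do better. Finally, the filling is compatible with the record, but we do not claim that it approximates the lost data or samples their conditional distribution.
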